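# Sharp Error Estimates for Parabolic Finite Element Methods under Arbitrary Remeshing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much accuracy a Galerkin method for a parabolic equation can lose when the solution is projected, arbitrarily often, between unrelated meshes of size $h$. For elements of degree $r-1$, the set of remeshing times defines an explicit length $H\ge h$. Under standard elliptic regularity, we prove that the spatial error in $L^\infty(L^2)$ is $O(H^r)$ for $r\ge3$ and $O(H^2|\log H|^{1/2})$ for $r=2$. Conversely, for every set of remeshing times, in every dimension and for every degree, two alternating quasi-uniform meshes produce an error of at least $cH^r$. The logarithm cannot be removed in general. The results cover continuous time and discontinuous Galerkin time stepping of any order. They also show that refinement and coarsening within a fixed hierarchy need no restriction on their frequency, and they remove the loss of half an order in the semidiscrete error estimate for universal meshes on moving domains.

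## 1. Introduction

Adaptive methods and methods for moving domains replace their mesh many times during a computation. Each transfer of the solution commits an error comparable to the discretization error itself, and the number of transfers grows under refinement. This paper asks how these errors accumulate.

The same question motivated the supercloseness estimates of Gawlik and Lew [1]. Their parabolic error bound [2] contains the sum of the jumps of an elliptic projection over all remeshing times, and [1] shows that a jump is small when two meshes nearly coincide. Even so, the resulting estimate for universal meshes loses half an order [3]. For unrelated meshes, an example of Dupont [4] shows that convergence can fail altogether.

We find the worst-case error for every prescribed set of remeshing times. For instance, if elements of degree $r-1$ are used and the mesh changes every $\tau$ units of time, the worst-case spatial error is comparable to
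$$
\min\Big\{1,\ h^r+\big(h^r/\sqrt\tau\,\big)^{r/(r-1)}\Big\}, \tag{1}
$$
up to the square root of a logarithm when $r=2$.

**Intuition.** Suppose that a time window of length $\delta^2$ contains $m(\delta)$ remeshings. Each $L^2$-projection discards an orthogonal component of size $h^r$, so an energy argument bounds their joint effect by $m(\delta)^{1/2}h^r$. Over the same window, diffusion damps wavelengths shorter than $\delta$. One therefore expects the method to behave like a method on a fixed mesh of size $H$, where
$$
m(H)^{1/2}h^r\approx H^r .
$$
The upper bound consists in showing that errors from different windows do not add up. For the lower bound, we alternate between two spaces whose intersection contains a coarse space of mesh size comparable to $H$. The coarse space forces some jumps of the numerical solution to be small. A small jump, in turn, forces the solution to be nearly polynomial on much of each coarse cell.

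**Organization.** Section 2 states an abstract estimate (Theorem 2.1), the upper and lower bounds for arbitrary meshes (Theorems 2.2 and 2.3), and their consequences. Section 3 proves the upper bounds. Section 4 proves the lower bound and shows that the logarithm is needed. Two appendices verify the approximation properties that we use.

**Related work.** Energy estimates on changing meshes go back to Jamet [5] and Dupont [4], and were developed by Chrysafinos and Walkington [6]. In the setting of (1), the energy method gives a bound of order $h^{r-1}+h^r/\sqrt\tau$. Eriksson and Johnson [7, 8] used duality to prove $L^\infty(L^2)$ estimates for linear elements that are optimal up to a logarithm; see also [9, Ch. 12]. They assume that, at each step $k_n$, either the new space is contained in the old one or $h^2\le\gamma k_n$ with $\gamma$ small. Their bounds involve the local mesh size, whereas ours involve the maximal one. The a posteriori treatment of mesh change is studied in [10, 11, 12]. To our knowledge, the sharp a priori rate has not been determined before.

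Several of our tools come from the theory on fixed meshes. We combine energy and duality arguments for nonsmooth data as Luskin and Rannacher do [13], and we use the iteration identity of Bramble, Schatz, Thomée and Wahlbin [14]. The lower bound builds on Dupont's idea of alternating meshes, and it uses the node perturbation from the numerical examples in [1].

## 2. Statement of Results

**Notation.** Let $\Omega\subset\mathbb R^d$ be a bounded domain that is either smooth or a convex polytope, and let $r\ge2$ be an integer. We write $\|\cdot\|_j$ for the norm of $H^j(\Omega)$ and $\|\cdot\|=\|\cdot\|_0$. Set $X^0=L^2(\Omega)$ and $X^j=H^j(\Omega)\cap H^1_0(\Omega)$ for real $j\ge1$. A dot denotes a piecewise time derivative, and $[w]_b=w(b^+)-w(b^-)$. The constants implied by $\lesssim$ and $\asymp$ may depend on $\Omega$, $T$, the operator, the polynomial degrees and the constants in the hypotheses. They do not depend on the mesh sizes, the time steps, the remeshing times or the solution.

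We consider
$$
\dot u+A(t)u=f\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega. \tag{2}
$$
Here $A(t)$ is a uniformly elliptic second-order operator with smooth coefficients on $\overline\Omega\times[0,T]$, whose bilinear form $a$ is uniformly coercive on $H^1_0(\Omega)$. Both $A$ and $A^*$ then have $H^2$-regularity. Sometimes we assume in addition that, for some $\varepsilon\in(0,\frac12)$ and all $w\in H^1_0(\Omega)$,
$$
\|w\|_{2+\varepsilon}\lesssim\|A(t)w\|_\varepsilon,\qquad \|w\|_{2+\varepsilon}\lesssim\|A(t)^*w\|_\varepsilon . \tag{3}
$$
This holds on smooth domains, and for the Laplacian on boxes and on convex polygons and polyhedra [15]. Put
$$
\ell(\delta)=\begin{cases}1&\text{if $r\ge3$ and (3) holds,}\\ (\log(e/\delta))^{1/2}&\text{otherwise.}\end{cases}
$$

A *schedule* is a finite set $\mathcal R\subset(0,T)$ of remeshing times. Let $\mathcal V_h(t)\subset H^1_0(\Omega)$ be finite-dimensional spaces, which may change arbitrarily at these times, and let $P(t)$ be their $L^2$-projectors. We treat two schemes, both started from $u_h(0^-)=u(0)$.

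**(SD)** *The semidiscrete scheme.* On the closure of each component of $(0,T)\setminus\mathcal R$, the space $\mathcal V_h(t)$ has a basis $N_i(t)$ that is bounded in $H^1_0$, is Lipschitz in time with values in $L^2$, and satisfies
$$
\Big\|\sum c_i\dot N_i\Big\|\le\kappa\Big\|\sum c_iN_i\Big\|_1\qquad\text{for all }c_i\in\mathbb R. \tag{4}
$$
This allows the mesh to move with a bounded velocity $v$, since then $\dot N_i=-v\cdot\nabla N_i$. The function $u_h(t)\in\mathcal V_h(t)$ satisfies
$$
(\dot u_h,\chi)+a(u_h,\chi)=(f,\chi)\quad\forall\chi\in\mathcal V_h(t),\qquad u_h(b^+)=P(b^+)u_h(b^-)\quad\forall b\in\mathcal R\cup\{0\}.
$$
For this scheme, every $t\in[0,T]$ is called a *node*.

**(DG)** *Discontinuous Galerkin time stepping of degree $q\ge0$.* Here $a$ is symmetric and independent of time, and $\mathcal V_h(t)$ is constant between remeshing times. The *nodes* $0=t_0<\dots<t_N=T$ include $\mathcal R$, and the steps $k_n=t_n-t_{n-1}$ satisfy $\kappa^{-1}\le k_{n+1}/k_n\le\kappa$. On $I_n=(t_{n-1},t_n)$, the function $u_h$ is a polynomial of degree at most $q$ with values in $\mathcal V_h(t)$, and
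$$
\int_{I_n}\big[(\dot u_h,\chi)+a(u_h,\chi)\big]+\big([u_h]_{t_{n-1}},\chi(t_{n-1}^+)\big)=\int_{I_n}(f,\chi)
$$
for all such polynomials $\chi$.

We assume that $u\in L^\infty(X^r)$ and $\dot u\in L^\infty(X^{r-2})$, and we set
$$
\operatorname{err}=\sup_{\text{nodes }t>0}\|u(t)-u_h(t^-)\|,\qquad M(u)=\sup_t\big(\|u\|_r+\|\dot u\|_{r-2}\big).
$$
The temporal error is measured by $E_k(u)=0$ for (SD) and by
$$
E_k(u)=\Big(\sum_nk_n^{2q+2}\int_{I_n}\|\partial_t^{q+1}u\|_1^2\Big)^{1/2}
$$
for (DG). The schedule enters only through the counting function
$$
m(\delta)=\max\Big\{1,\ \sup_s\#\big(\mathcal R\cap[s,s+\delta^2)\big)\Big\}.
$$

**Abstract estimate.** Let $0<H\le1$. Suppose that there is a bounded linear operator $J:L^2(\Omega)\to H^1_0(\Omega)$, independent of time, such that the following hold for every $P=P(t^\pm)$ and every $w\in X^j$.

(2.1.i) For $j\in\{0\}\cup[1,r]$,
$$
H^{-1}\|w-Jw\|_{-1}+\|w-Jw\|+m(H)^{1/2}\|(I-P)Jw\|\lesssim H^j\|w\|_j .
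$$

(2.1.ii) For $j\in[2,r]$,
$$
\|w-Jw\|_1+\|(I-P)Jw\|_1\lesssim H^{j-1}\|w\|_j .
$$

**Theorem 2.1.** *If (2.1.i–ii) hold, then both schemes satisfy*
$$
\operatorname{err}\lesssim \ell(H)H^rM(u)+E_k(u). \tag{5}
$$

**Arbitrary meshes.** Now assume only that, for some $0<h\le1$, each $P=P(t^\pm)$ satisfies
$$
\|w-Pw\|+h\|w-Pw\|_1\lesssim h^r\|w\|_r\qquad\forall w\in X^r. \tag{6}
$$
This holds for Lagrange elements of degree $r-1$ on quasi-uniform meshes; see Appendix B. No relation between different meshes is required. Define the *effective mesh size*
$$
H=\inf\big\{\delta\in[h,1]:\ m(\delta)\,h^{2r}\le\delta^{2r}\big\}, \tag{7}
$$
with $H=1$ if the set is empty.

**Theorem 2.2.** *If (6) holds, then (5) holds for every schedule, with $H$ given by (7).*

This bound is attained for each individual schedule, by a single stationary solution.

**Theorem 2.3.** *Let $\Omega=(0,1)^d$, $A=-\Delta$, $u=\prod_i\sin\pi x_i$ and $h=2^{-n}$. Let $\mathcal T_h$ be the Kuhn triangulation of the uniform grid of spacing $h$. For every schedule there is a triangulation $\mathcal T_h^+$, obtained by moving a subset of the vertices of $\mathcal T_h$ by $h/4$, with the following property. If $\mathcal V_h(t)$ alternates between the Lagrange spaces of degree $r-1$ on $\mathcal T_h$ and $\mathcal T_h^+$, then both schemes satisfy*
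$$
\operatorname{err}\ge cH^r,
$$
*where $H$ is given by (7) and $c>0$ depends only on $d$ and $r$.*

For $r\ge3$, the two theorems determine the worst-case spatial error up to a constant. It has the optimal order $h^r$ if and only if $m(h)$ stays bounded, that is, if and only if each time window of length $h^2$ contains boundedly many remeshings. For $r=2$ the bounds differ by $\ell(H)$, and Proposition 4.2 exhibits schedules for which this factor is attained.

**Corollary 2.4.** *If $\mathcal R=\tau\mathbb Z\cap(0,T)$, then $H^r$ is comparable to (1). In particular, for the heat equation on the cube, (SD) converges for all smooth solutions and all uniformly shape-regular, quasi-uniform mesh sequences if and only if $h^{2r}/\tau\to0$ as $h\to0$.*

Indeed, $m(\delta)\asymp1+\delta^2/\tau$ for $\delta\le1$ in this case. As an example, take quadratic elements and $q=0$, with the balanced step $k=h^3$ and a new mesh at every step. The worst-case error is then of order exactly $h^{9/4}$, while the energy method gives $h^{3/2}$.

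**Hierarchical meshes.** The loss disappears when the spaces share a sufficiently rich subspace.

**Corollary 2.5.** *Suppose that every $\mathcal V_h(t)$ contains a fixed space whose $L^2$-projector satisfies (6). Then, for every schedule,*
$$
\operatorname{err}\lesssim\ell(h)h^rM(u)+E_k(u).
$$

This applies to conforming meshes of maximal diameter $h$ that are generated by bisection from one suitably labelled initial mesh [16]. All of them refine a common uniform refinement of size comparable to $h$. They may be arbitrarily graded, and they may be refined and coarsened at every step, however short the steps are.

**Moving domains.** Let $\Omega^t=\Phi_t(\Omega)$, where $\Omega$ is smooth and $\Phi_t$ is a family of diffeomorphisms that is smooth on $\overline\Omega\times[0,T]$. Consider (2) and (SD) on $\Omega^t$, with all norms taken over $\Omega^t$. Coercivity of $a$ is not needed here.

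**Corollary 2.6.** *Suppose that the spaces $\mathcal V_h(t)\subset H^1_0(\Omega^t)$ satisfy (6) and that the mesh velocity is uniformly bounded.*

*(a) If the remeshing times are at least $ch^2$ apart, then $\operatorname{err}\lesssim\ell(h)h^rM(u)$.*

*(b) If they are at least $ch$ apart, the same bound holds when the projector at each $b\in\mathcal R$ is replaced by a map $i_b:\mathcal V_h(b^-)\to\mathcal V_h(b^+)$ such that, for all $\chi\in\mathcal V_h(b^-)$ and $w\in X^r$,*
$$
\operatorname{supp}(i_b\chi-\chi)\subset\{x:\operatorname{dist}(x,\partial\Omega^b)\le Ch\},\qquad \|i_b\chi-\chi\|\lesssim\|\chi-w\|+h^r\|w\|_r . \tag{8}
$$

A universal mesh [3] is replaced at intervals proportional to $h$, and only in a boundary layer of width $O(h)$. Nodal interpolation then satisfies (8); see Appendix B. Thus, under the approximation hypothesis (6) on the curved elements, the semidiscrete universal mesh method has error $O(\ell(h)h^r)$ with either $L^2$-projection or interpolation. The earlier analysis [2, 3] gives order $r-\frac12$.

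## 3. Proofs

We first prove Theorem 2.1, treating the two schemes together. Write $m=m(H)$. An interval of length $L$ contains at most $m(1+L/H^2)$ remeshing times.

**Variational formulation.** Fix nodes $s<t$. The *break points* $b$ are $s$ and the remeshing times for (SD), and all nodes for (DG). For (SD), let $\mathcal X$ consist of the functions that belong to $L^2(H^1_0)\cap H^1(H^{-1})$ between break points. For (DG), let it consist of the piecewise polynomials of degree at most $q$ with values in $H^1_0$. Let $\mathcal X_h\subset\mathcal X$ be the subspace of functions with values in $\mathcal V_h(\cdot)$ and piecewise $H^1$ coefficients. On $\mathcal X\times\mathcal X$, define
$$
\begin{aligned}
B(w,y)&=\int_s^t\big[(\dot w,y)+a(w,y)\big]+\sum_{s<b<t}([w]_b,y(b^+))+(w(s^+),y(s^+))\\
&=\int_s^t\big[-(w,\dot y)+a(w,y)\big]-\sum_{s<b<t}(w(b^-),[y]_b)+(w(t^-),y(t^-)).
\end{aligned} \tag{9}
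$$
For any assigned value $y(s^-)\in L^2$, adding the two lines gives
$$
2B(y,y)-2(y(s^-),y(s^+))=\|y(t^-)\|^2-\|y(s^-)\|^2+\sum_{s\le b<t}\|[y]_b\|^2+2\int_s^ta(y,y). \tag{10}
$$

The *discrete solution* with data $(v,g)$ is the function $W\in\mathcal X_h$ with $W(s^-)=v$ and
$$
B(W,\chi)=(v,\chi(s^+))+\int_s^t(g,\chi)\qquad\forall\chi\in\mathcal X_h.
$$
The *reference solution* $w$ is defined in the same way with $\mathcal X$ in place of $\mathcal X_h$. For $g=0$ we write
$$
W(t^-)=S_h(t,s)v,\qquad w(t^-)=S(t,s)v,\qquad F=S-S_h .
$$
By (10), $S$ and $S_h$ are contractions in $L^2$, and both solutions are bounded in $L^2(H^1_0)$ by $C\|v\|$.

The second line of (9) shows that the backward problem
$$
B(\chi,Z)=(\chi(t^-),\varphi)+\int_s^t(\chi,g)
$$
is the same scheme for $A^*$ with time reversed. Its discrete and reference propagators are $S_h^*$ and $S^*$. Our hypotheses are invariant under this reversal, so each lemma below also applies to the backward problem.

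For (SD), we call $w\in\mathcal X$ *regular* if $w\in H^1(s,t;L^2)$ and $w(s^-)=w(s^+)$, and we put $Dw=\dot w$. For (DG), every $w\in\mathcal X$ with an assigned value $w(s^-)$ is regular, and $Dw$ is the piecewise polynomial of degree at most $q$ defined by
$$
\int_{I_n}(Dw,y)=\int_{I_n}(\dot w,y)+([w]_{t_{n-1}},y(t_{n-1}^+))\qquad\forall y\in\mathcal X.
$$
In both cases $D$ commutes with $J$, and
$$
B(w,y)=\int_s^t\big[(Dw,y)+a(w,y)\big]+(w(s^-),y(s^+)),\qquad \int_s^tDw=w(t^-)-w(s^-). \tag{11}
$$

We need two elementary facts about nodes. First, let $\bar\sigma$ be the first node $\ge\sigma$. Then $\int\|y(\bar\sigma^-)\|^2d\sigma\lesssim\int\|y\|^2$ for $y\in\mathcal X$, in any spatial norm. Second, any interval between nodes, other than a single step of (DG), can be cut at a node into two parts of comparable length. This follows from the bound on the ratio of adjacent steps.

**Lemma 3.1.** *The reference solution with data $(v,g)$ satisfies*
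$$
\sup_{\text{nodes }\sigma}\|w(\sigma^-)\|_1^2+\int_s^t\big(\|w\|_2^2+\|Dw\|^2\big)\lesssim\|v\|_1^2+\int_s^t\|g\|^2
$$
*if $v\in H^1_0$. If $v\in L^2$ and $g=0$, then $Dw=-Aw\in H^1_0$ for $\sigma>s$, and*
$$
\|Aw(\sigma)\|\lesssim(\sigma-s)^{-1}\|v\|,\qquad\|Aw(\sigma)\|_1\lesssim(\sigma-s)^{-3/2}\|v\| .
$$
*For (DG), the last estimate excludes the first step.*

*Proof.* For (SD) these are the standard parabolic estimates [9, 13]. They follow by testing the equation with $\dot w$ and $(\sigma-s)\dot w$, and its time derivative with $(\sigma-s)^2\dot w$ and $(\sigma-s)^3\ddot w$.

For (DG), expand in eigenfunctions of $A$. Apply (10) to the mode with eigenvalue $\lambda$, multiply by $\lambda$, and sum. Since $Dw+Aw$ is the $L^2$-projection of $g$ in time, this gives the first estimate.

On a step with $x=\lambda k_n$, a mode with incoming value $1$ is the polynomial $p$ on $(0,1)$ determined by
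$$
\int_0^1(p'+xp)y+p(0)y(0)=y(0)
$$
for all polynomials $y$ of degree at most $q$. This system is invertible for every $x\ge0$, and so is its mass matrix. Moreover, $p(1)=1-x+O(x^2)$ as $x\to0$, and $|p(1)|<1$ for $x>0$ by (10). Hence
$$
\sup|p|\le C(1+x)^{-1},\qquad|p(1)|\le(1+cx)^{-1}. \tag{12}
$$
On $I_n$, the mode is therefore damped by at least $C\prod(1+c\lambda k_i)^{-1}$, where the product runs over the steps in $(s,t_n)$. This is $\lesssim(1+\lambda(t_n-s))^{-1}$. If there are at least two steps, cutting the interval into comparable parts improves the bound to $(1+\lambda(t_n-s))^{-2}$. ∎

**Energy estimates.** For regular $w$, put
$$
\rho_1=w-Jw,\qquad\rho_2=(I-P)Jw,\qquad\rho=\rho_1+\rho_2,
$$
and
$$
N(w)=\inf_{j\in[2,r]}H^j\sup\|w\|_j+\inf_{i\in\{0\}\cup[1,r]}H^{i+2}\sup\|Dw\|_i .
$$
The suprema are over $(s,t)$, and the first includes $w(s^-)$. By (2.1.i–ii), at every time and for each of the projectors $P$,
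$$
\|\rho_1\|+H\|\rho\|_1+H\|D\rho_1\|_{-1}+m^{1/2}\|(I-P)Jw\|\lesssim N(w). \tag{13}
$$

Let $W\in\mathcal X_h$, with a given value $W(s^-)$, be such that $e=w-W$ satisfies
$$
B(e,\chi)=(e(s^-),\chi(s^+))\qquad\forall\chi\in\mathcal X_h. \tag{14}
$$
This relation is inherited by subintervals between nodes. Define the *loss* at $b\in\mathcal R$ by $d_b=\|(I-P(b^+))W(b^-)\|$, and put
$$
\mathcal E(s,t)=\|e(t^-)\|^2+\int_s^t\|e\|_1^2+\sum_{b\in\mathcal R\cap[s,t)}d_b^2 .
$$

**Lemma 3.2.** *If (14) holds, then*
$$
\mathcal E(s,t)\lesssim\|e(s^-)\|^2+\Big(1+\frac{t-s}{H^2}\Big)N(w)^2, \tag{15}
$$
$$
\mathcal E(s,t)\lesssim\|e(s^-)\|^2+H^2\Big(\sup_{\text{nodes }\sigma\in[s,t]}\|w(\sigma^-)\|_1^2+\int_s^t\big(\|w\|_2^2+\|Dw\|^2\big)\Big). \tag{16}
$$

*Proof.* The function $\rho_2$ is orthogonal to the current finite element space. For $\chi\in\mathcal X_h$, the second line of (9) and condition (4) therefore give
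$$
B(\rho_2,\chi)=\int_s^t\big[a(\rho_2,\chi)-(\rho_2,\dot\chi)\big]-\sum_{b\in\mathcal R\cap(s,t)}(\rho_2(b^-),[\chi]_b),\qquad|(\rho_2,\dot\chi)|\le\kappa\|\rho_2\|\,\|\chi\|_1. \tag{17}
$$
Let $\theta=PJw-W=e-\rho$, and assign $\theta(s^-)=Jw(s^-)-W(s^-)$. By (14), (17), and (11) applied to $\rho_1$,
$$
B(\theta,\theta)-(\theta(s^-),\theta(s^+))=-\int_s^t\big[(D\rho_1,\theta)+a(\rho,\theta)-(\rho_2,\dot\theta)\big]+\sum_{b\in\mathcal R\cap(s,t)}(\rho_2(b^-),[\theta]_b).
$$

Put $\beta_b=\max_\pm\|(I-P(b^\pm))Jw(b^-)\|$. We have $W(b^-)=Jw(b^-)-\rho_2(b^-)-\theta(b^-)$, where the middle term is absent if $b=s$. Applying $I-P(b^+)$ gives $d_b\le2\beta_b+\|[\theta]_b\|$. Now (10) and Young's inequality yield
$$
\mathcal E(s,t)\lesssim\|e(s^-)\|^2+\|\rho_1(s^-)\|^2+\|\rho(t^-)\|^2+\int_s^t\big(\|D\rho_1\|_{-1}^2+\|\rho\|_1^2+\|\rho_2\|^2\big)+\sum_{b\in\mathcal R\cap[s,t)}\beta_b^2 .
$$
Together with (13), this proves (15).

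For (16), all terms except the last sum are bounded by (2.1.i–ii) with $j=0,1,2$. At most $m$ remeshing times satisfy $b<s+H^2$, and for these $\beta_b^2\lesssim m^{-1}H^2\|w(b^-)\|_1^2$. For any other $b$ and any $\sigma\in(b-H^2,b)$, write
$$
w(b^-)=w(\bar\sigma^-)+\int_{\bar\sigma}^bDw .
$$
Apply (2.1.i) with $j=2$ to the first term and with $j=0$ to the second, and average over $\sigma$. This gives
$$
\beta_b^2\lesssim\frac{H^2}m\int_{b-H^2}^b\big(\|w(\bar\sigma^-)\|_2^2+\|Dw(\sigma)\|^2\big)\,d\sigma .
$$
No point lies in more than $m$ of these windows, so summation proves (16). ∎

**Nonsmooth data.** Translate time so that $s=0$. Let $w$ and $W$ be the reference and discrete solutions with data $(v,0)$, where $\|v\|=1$, and let $e=w-W$. If $t\ge H^2$, let $s_0$ be the first node $\ge H^2$, and define
$$
\Lambda=\int_{s_0}^t\big(\|e\|_1+H\|(I-P)Aw\|\big)+Hm^{-1/2}\sum_{b\in\mathcal R\cap[s_0,t)}d_b .
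$$
If $t<H^2$, put $\Lambda=0$.

**Lemma 3.3.** *We have $\|F(t,0)\|\lesssim Ht^{-1/2}$ and $\Lambda\lesssim H\log^{1/2}(2+t/H^2)$.*

*Proof.* Let $y$ and $Y$ be the backward reference and discrete solutions with source $e$ and zero final value. By (16) and Lemma 3.1 for the backward problem,
$$
\int_0^t\|e\|^2=B(w,y)-B(W,Y)=\big(v,(y-Y)(0^+)\big)\lesssim H\Big(\int_0^t\|e\|^2\Big)^{1/2}.
$$
Thus $\int_0^t\|e\|^2\lesssim H^2$.

For nodes $\sigma\in(0,t]$, consider the nonincreasing function
$$
G(\sigma)=\mathcal E(\sigma,t)+H^2\int_\sigma^t\|Aw\|^2.
$$
By (16) and Lemma 3.1 on $(\sigma,t)$, we have $G(\sigma)\lesssim\|e(\sigma^-)\|^2+H^2\|w(\sigma^-)\|_1^2$. Integration gives
$$
\int_0^tG(\bar\sigma)\,d\sigma\lesssim H^2. \tag{18}
$$
Since $G\ge\|e(t^-)\|^2$, the first claim follows.

As long as $s_i<t$, let $s_{i+1}$ be the first node $\ge\min\{2s_i,t\}$. Then $s_{i+1}\lesssim s_i$, and the sequence ends at $s_I=t$ with $I\lesssim\log(2+t/H^2)$. Let $\Lambda_i$ be the contribution of $[s_i,s_{i+1})$ to $\Lambda$. This interval contains $O(ms_i/H^2)$ remeshing times, so the Cauchy–Schwarz inequality gives
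$$
\Lambda_i\lesssim\big(s_i\,\mathcal E(s_i,s_{i+1})\big)^{1/2}+H\int_{s_i}^{s_{i+1}}\|(I-P)Aw\|
\qquad\text{and}\qquad
\Lambda_i\lesssim\big(s_iG(s_i)\big)^{1/2}. \tag{19}
$$
With $s_{-1}=0$, we have $s_i\le2(s_i-s_{i-1})$ for $i<I$. Hence (18) and the monotonicity of $G$ imply $\sum_{i<I}s_iG(s_i)\lesssim H^2$. It follows that $\Lambda\lesssim HI^{1/2}$. ∎

The next lemma converts a bound on $\Lambda$ into an error estimate for smooth functions.

**Lemma 3.4.** *Let $w$ be regular on $(s,t)$, and let (14) hold with $e(s^-)=0$. Let $\Lambda^*$ be the supremum of $\Lambda$ for the backward problem on $(s,t)$, over final values of norm one. Then*
$$
\|e(t^-)\|\lesssim(1+\Lambda^*/H)\,N(w).
$$

*Proof.* If $t-s<H^2$, use (15). Otherwise let $t'$ be the last node $\le t-H^2$. Let $\tilde e=w-\tilde W$ satisfy (14) on $(t',t)$ with $\tilde e(t'^-)=0$. Then
$$
e(t^-)=\tilde e(t^-)+S_h(t,t')e(t'^-).
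$$
Fix $\varphi$ with $\|\varphi\|=1$. Let $z$ and $Z$ be the backward reference and discrete solutions with final value $\varphi$ and no source, and put $\zeta=z-Z$.

Consider the first term. Either $t-t'\lesssim H^2$, in which case (15) bounds it by $CN(w)$, or $(t',t)$ is a single step of (DG). In the latter case, let $R$ be the elliptic projector onto the space used in that step. The Aubin–Nitsche argument and (2.1.ii) give $\|w-Rw\|\lesssim H\|\rho\|_1\lesssim N(w)$. On $(t',t)$ we have
$$
\big((Rw-\tilde W)(t^-),\varphi\big)=B(Rw-w,Z)\lesssim\sup\|Rw-w\|\,\sup\|Z\|\lesssim N(w).
$$
Here the term involving $a$ vanishes, the time derivative is bounded by an inverse estimate, and $\sup\|Z\|\lesssim1$ by (12) applied to the discrete eigenvalues. Again $\|\tilde e(t^-)\|\lesssim N(w)$.

The second term vanishes if $t'=s$. Otherwise let $B$ denote the form on $(s,t')$, and let $\theta=e-\rho$. Since $B(e,Z)=0$,
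$$
(\theta(t'^-),Z(t'^+))=B(\theta,Z)=-B(\rho,Z)=B(\rho,\zeta)-(\rho(t'^-),z(t'^+)).
$$
Therefore
$$
\big(S_h(t,t')e(t'^-),\varphi\big)=(e(t'^-),Z(t'^+))=B(\rho,\zeta)-(\rho(t'^-),\zeta(t'^+)).
$$

We expand $B(\rho_1,\zeta)$ by (11) and $B(\rho_2,Z)$ by (17), and we use
$$
B(\rho_2,z)=(\rho_2(t'^-),z(t'^+)),\qquad a(\rho_2,Z)=(\rho_2,(I-P)A^*z)-a(\rho_2,\zeta).
$$
All terms at $s$ and $t'$ are $O(N(w))$, by (13) and the contractivity of the propagators. The remaining terms are
$$
\int_s^{t'}\big[(D\rho_1,\zeta)+a(\rho,\zeta)-(\rho_2,(I-P)A^*z)+(\rho_2,\dot Z)\big]+\sum_{b\in\mathcal R\cap(s,t')}\big(\rho_2(b^-),(I-P(b^-))Z(b^+)\big).
$$
The norm of $(I-P(b^-))Z(b^+)$ is exactly the loss of the backward scheme at $b$. By (13) and (17), these terms are therefore bounded by a multiple of $N(w)\big(\Lambda^*/H+\int\|Z\|_1\big)$. Finally, $\int\|Z\|_1\lesssim1$. ∎

*Proof of Theorem 2.1.* We first show that $\Lambda\lesssim\ell(H)H$. In view of Lemma 3.3, we may assume that $r\ge3$ and that (3) holds.

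Suppose that $(s,t)$ is not a single step, and cut it at a node $\sigma$ into comparable parts. Then
$$
F(t,s)=F(t,\sigma)S(\sigma,s)+S(t,\sigma)F(\sigma,s)-F(t,\sigma)F(\sigma,s).
$$
On $(\sigma,t)$, the reference solution with data $(v,0)$ at time $s$ satisfies $N(w)\lesssim H^2(t-s)^{-1}\|v\|$ by Lemma 3.1. Lemmas 3.3 and 3.4 thus bound the first term. The second is the adjoint of a term of the same kind for the backward problem. The third is bounded by Lemma 3.3. Altogether,
$$
\|F(t,s)\|\lesssim\frac{H^2}{t-s}\log^{1/2}\Big(2+\frac{t-s}{H^2}\Big). \tag{20}
$$

Return to the setting of Lemma 3.3, and put $x_i=H^2/s_i\le2^{-i}$ for $1\le i<I$. By (20), $\|e(s_i^-)\|\lesssim x_i^{3/4}$. On $(s_i,s_{i+1})$, including the value at $s_i^-$, Lemma 3.1, interpolation and (3) give
$$
\|w\|_{2+\varepsilon}\lesssim s_i^{-1-\varepsilon/2},\qquad\|Dw\|_1=\|Aw\|_1\lesssim s_i^{-3/2}.
$$
Since $2+\varepsilon\le r$, we obtain $N(w)\lesssim x_i^{1+\varepsilon/2}$ on this interval. Then (15) gives $\mathcal E(s_i,s_{i+1})\lesssim x_i^{1+\varepsilon}$. Also, $\|(I-P)Aw\|\lesssim H\|Aw\|_1$ by (2.1.i). The first bound in (19) now gives $\Lambda_i\lesssim Hx_i^{\varepsilon/2}$ for $i\ge1$, and the second gives $\Lambda_0\lesssim H$. Hence $\Lambda\lesssim H$.

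By time reversal, $\Lambda^*\lesssim\ell(H)H$ in all cases, and Lemma 3.4 becomes
$$
\|e(t^-)\|\lesssim\ell(H)N(w).
$$

For (SD), take $w=u$ and $W=u_h$, and note that $N(u)\lesssim H^rM(u)$.

For (DG), let $w\in\mathcal X$ be the usual temporal interpolant of $u$. That is, $w(t_n^-)=u(t_n)$ for $n\ge0$, and $u-w$ is orthogonal to polynomials of degree less than $q$ on each step. Integration by parts shows that $Dw$ is the $L^2$-projection of $\dot u$ in time, so again $N(w)\lesssim H^rM(u)$. Let $W$ satisfy (14) with $W(0^-)=u(0)$. Then $B(u_h-W,\chi)=\int a(u-w,\chi)$ for all $\chi\in\mathcal X_h$, and (10) gives
$$
\|(u_h-W)(t^-)\|^2\lesssim\int_0^T\|u-w\|_1^2\lesssim E_k(u)^2 .
$$
The triangle inequality completes the proof. ∎

*Proof of Theorem 2.2.* If $H=1$, then $J=0$ satisfies (2.1.i–ii). Otherwise, since $m(\cdot)$ is nondecreasing, (7) gives $m(H)^{1/2}h^r\le H^r$.

For $0<\delta\le1$, let $J_\delta w\in X^r$ be the minimizer in
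$$
K_\delta(w)^2=\min_{y\in X^r}\big(\|w-y\|^2+\delta^{2r}\|y\|_r^2\big).
$$
The map $J_\delta$ is linear. Lemma A.1 states that
$$
K_\delta(w)\lesssim\delta^j\|w\|_j,\qquad w\in X^j,\quad j\in\{0\}\cup[1,r]. \tag{21}
$$
For $\chi\in H^1_0$, the Euler–Lagrange equation gives
$$
(w-J_\delta w,\chi)=(w-J_\delta w,\chi-J_\delta\chi)+\delta^{2r}(J_\delta w,J_\delta\chi)_{H^r}\le K_\delta(w)K_\delta(\chi).
$$
Hence $\|w-J_\delta w\|_{-1}\lesssim\delta^{j+1}\|w\|_j$.

Next, the inequality $\delta\|y\|_1\lesssim\|y\|+\delta^r\|y\|_r$ and (21) give $\|J_\delta w-J_{\delta/2}w\|_1\lesssim\delta^{j-1}\|w\|_j$. Summing over $\delta,\delta/2,\dots$ yields $\|w-J_\delta w\|_1\lesssim\delta^{j-1}\|w\|_j$ for $j\ge2$.

Finally, (6) and (21) give
$$
\|(I-P)J_Hw\|\lesssim(h/H)^rH^j\|w\|_j,\qquad\|(I-P)J_Hw\|_1\lesssim(h/H)^{r-1}H^{j-1}\|w\|_j. \tag{22}
$$
Thus $J=J_H$ satisfies (2.1.i–ii). ∎

*Proof of Corollary 2.5.* Let $P^0$ be the projector onto the common subspace. Take $H=h$ and $J=P^0J_h$, so that $(I-P)J=0$. The $L^2$ and $H^1$ bounds on $w-Jw$ follow from the properties of $J_h$ and from (22) for $P^0$. The $H^{-1}$ bound follows from these together with
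$$
((I-P^0)J_hw,\chi)=((I-P^0)J_hw,\chi-J\chi).
$$
Now apply Theorem 2.1. ∎

*Proof of Corollary 2.6.* The map $v\mapsto|\det\nabla\Phi_t|^{1/2}\,v\circ\Phi_t$ is unitary from $L^2(\Omega^t)$ onto $L^2(\Omega)$, so it preserves $L^2$-projections. It also preserves Sobolev norms up to constants, and it changes $\partial_t$ by a first-order operator with smooth coefficients. It therefore transforms the equation and the scheme into (2) and (SD) on $\Omega$, and (4), (6) and (8) remain valid. Multiplying the solutions by $e^{-\lambda t}$, with $\lambda$ large, makes the form coercive.

In case (a) we have $m(\delta)\lesssim1+\delta^2/h^2$. Hence $H\asymp h$, and Theorem 2.2 applies.

For (b), let $\tilde u_h$ be the solution computed with the maps $i_b$, and put $g_b=i_b\tilde u_h(b^-)-\tilde u_h(b^-)$. By linearity,
$$
\tilde u_h(t^-)-u_h(t^-)=\sum_{b\in\mathcal R,\ b<t}S_h(t,b)g_b. \tag{23}
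$$
The $L^2$-norm of a function $z\in H^1_0$ over the layer in (8) is $\lesssim h\|z\|_1$. Moreover, $\|S(t,b)^*\varphi\|_1\lesssim(t-b)^{-1/2}\|\varphi\|$ by Lemma 3.1 and interpolation. Combining these facts with Lemma 3.3 and contractivity, we obtain
$$
\|S_h(t,b)g_b\|\lesssim\min\{1,h(t-b)^{-1/2}\}\,\|g_b\|.
$$

Put $Y=\ell(h)h^rM(u)$. By (8), (23) and part (a),
$$
\|g_b\|\lesssim Y+\sum_{b'<b}h(b-b')^{-1/2}\|g_{b'}\|.
$$
The separation of the remeshing times implies that, for every $\omega>0$,
$$
\sum_{b'<b}h(b-b')^{-1/2}e^{-\omega(b-b')}\lesssim\int_0^\infty x^{-1/2}e^{-\omega x}\,dx\lesssim\omega^{-1/2}.
$$
Choosing $\omega$ large gives $\max_be^{-\omega b}\|g_b\|\lesssim Y$. Since $\sum_{b<t}\min\{1,h(t-b)^{-1/2}\}\lesssim1$, the claim follows from (23). ∎

## 4. The Need for the Effective Mesh Size and the Logarithm

**Two meshes.** The Kuhn triangulation $\mathcal T_h$ of the unit cube is cut out by the hyperplanes $x_i\in h\mathbb Z$ and $x_i-x_j\in h\mathbb Z$. Let $\eta$ be a power of two with $K_0h\le\eta\le\frac18$, where $K_0=K_0(d,r)\ge1$ is large. Then $\mathcal T_h$ refines $\mathcal T_\eta$.

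In each cell of the $\eta$-grid, choose a closed cube $Q$ that is a union of $h$-cells and has side $2r\nu h$. Here $\nu$ is an integer, the same for all cubes, with $\nu h\asymp\eta$. For $K_0$ large, we can arrange that $Q$ and all adjacent $h$-cells lie in the interior of one simplex of $\mathcal T_\eta$.

Define $\mathcal T_h^+$ by moving every vertex in these cubes by $h/4$ in the positive $x_1$-direction. The associated piecewise affine map changes only $x_1$, and it has slope $\frac34$, $1$ or $\frac54$ in that direction. Hence $\mathcal T_h^+$ is a triangulation, and it is shape-regular and quasi-uniform with constants depending only on $d$. The map fixes all faces of $\mathcal T_\eta$, so $\mathcal T_h^+$ also refines $\mathcal T_\eta$.

Let $\mathcal V_h$ and $\mathcal V_h^+$ be the two Lagrange spaces, and let $u=\prod_i\sin\pi x_i$.

**Lemma 4.1.** *For all $v\in\mathcal V_h$ and $v^+\in\mathcal V_h^+$,*
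$$
\min\{\|u-v\|,\|u-v^+\|\}\ge c\eta^r-C(\eta/h)^r\|v-v^+\|,
$$
*where $c$ and $C$ are positive and depend only on $d$ and $r$.*

*Proof.* Fix a cube $Q$ and a line through it in the $x_1$-direction on which the fractional parts of $x_2/h,\dots,x_d/h$ lie in $(0,\frac18)$. Measure $x_1$ from the left face of $Q$. For $0\le i<2r\nu$, the function $v$ equals a polynomial $p_i$ of degree less than $r$ on
$$
U_i=\big((i+\tfrac18)h,\ (i+1)h\big).
$$
Likewise, $v^+$ is a polynomial on $U_i+h/4$. This shifted interval overlaps both $U_i$ and $U_{i+1}$ in intervals of length at least $h/8$. By the equivalence of norms on polynomials, the $L^2$-norm of $p_i-p_{i+1}$ over the $rh$-neighbourhood of $U_i$ is therefore $\lesssim\|v-v^+\|_{L^2(U_i+h/4)}$.

Let $\Delta_h$ be the forward difference in $x_1$ with step $h$. Since $\Delta_h^rp_i=0$, we obtain
$$
\|\Delta_h^rv\|_{L^2(U_i)}\lesssim\|v-v^+\|_{L^2(ih,(i+r+1)h)}\qquad\text{if }i+r<2r\nu .
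$$

Let $\Sigma$ be the union of the intervals $U_i$ with $i<r\nu$, over all such lines and all cubes. The operator $\Delta_{\nu h}^r$ is a sum of $\nu^r$ translates of $\Delta_h^r$, each by at most $r(\nu-1)$ cells. Hence
$$
\|\Delta_{\nu h}^rv\|_{L^2(\Sigma)}\lesssim\nu^r\|v-v^+\|.
$$
On the other hand, $|\partial_1^ru|\gtrsim1$ on $[\frac18,\frac38]^d$. This box is a union of $\eta$-cells, and $\Sigma$ occupies a fixed fraction of each of them. Thus $\|\Delta_{\nu h}^ru\|_{L^2(\Sigma)}\gtrsim(\nu h)^r$.

Since $\|\Delta_{\nu h}^r(u-v)\|_{L^2(\Sigma)}\le2^r\|u-v\|$, the bound for $v$ follows. The triangle inequality gives the bound for $v^+$. ∎

*Proof of Theorem 2.3.* We first note that $\operatorname{dist}_{L^2}(u,\mathcal V_h)\gtrsim h^r$. For $h\le\frac18$, this follows as above by taking $r$-th differences of step $h/(4r)$ within the intervals $U_i$ of every $h$-cell, since these differences annihilate $\mathcal V_h$. For the finitely many larger $h$, it holds because $u\notin\mathcal V_h$.

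Let $\mu=\mu(d,r)\in(0,\frac18]$ be a small constant, and let $\eta$ be the power of two in $(\mu H/2,\mu H]$. If $\eta<K_0h$, then $H\lesssim h$, and the theorem holds with $\mathcal T_h^+=\mathcal T_h$.

Otherwise, use the two meshes constructed above. The number $\delta=H/2$ lies in $[h,H)$, so $m(\delta)>(\delta/h)^{2r}\ge2$ by (7). Choose a window of length $\delta^2$ that contains $m(\delta)$ remeshing times, and let $s$ and $t$ be the first and last of them. If $\|u-u_h(s^-)\|\ge\eta^r$, we are done. Assume the contrary.

The interpolant $i_\eta u$ on $\mathcal T_\eta$ belongs to both finite element spaces. Therefore $\theta=u_h-i_\eta u$ lies in $\mathcal X_h$, has the same jumps as $u_h$, and satisfies
$$
B(\theta,\chi)=(\theta(s^-),\chi(s^+))+\int_s^ta(u-i_\eta u,\chi)\qquad\forall\chi\in\mathcal X_h.
$$
By (10) and the standard interpolation estimates,
$$
\sum_{b\in\mathcal R\cap[s,t)}\|[u_h]_b\|^2\lesssim\eta^{2r}+H^2\eta^{2r-2}\lesssim\mu^{2r-2}H^{2r},
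$$
with constants independent of $\mu$. The sum has $m(\delta)-1\gtrsim(H/h)^{2r}$ terms. Hence $\|[u_h]_b\|\lesssim\mu^{r-1}h^r$ for some $b$.

One of $u_h(b^\pm)$ lies in $\mathcal V_h$ and the other lies in $\mathcal V_h^+$. Lemma 4.1 gives
$$
\|u-u_h(b^-)\|\ge(c-C\mu^{r-1})\eta^r .
$$
Fixing $\mu$ small enough completes the proof. ∎

**The logarithm.** For linear elements, the factor $\ell$ is needed even when remeshing is rare and the meshes are hierarchical.

**Proposition 4.2.** *Let $\Omega=(0,1)$, $T=1$, $A=-\partial_x^2$, $u=x(1-x)/2$, $r=2$ and $h=4^{-n}$, with $n$ large. There are a schedule with $m(h)=1$ and meshes with element lengths $h$ and $2h$, all refining the uniform mesh of size $2h$, for which (SD) satisfies*
$$
\operatorname{err}\gtrsim h^2|\log h|^{1/2}.
$$

*Proof.* For $1\le j\le n$, let $\varphi_j=\sin(2^j\pi x)$ and $\lambda_j=4^j\pi^2$. Let the $j$-th mesh have spacing $2h$ where $\varphi_j>0$ and spacing $h$ where $\varphi_j<0$. Use it while $4^{-j}<1-t<4^{1-j}$, and keep the $n$-th mesh until $t=1$. The remeshing times are more than $h$ apart, so $m(h)=1$.

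Let $i_h$ be the current nodal interpolant, and put $\rho=u-i_hu$. On the $j$-th mesh, the elementwise mean of $\rho$ is $h^2(5+3\operatorname{sgn}\varphi_j)/24$. A square wave has only odd harmonics, so
$$
(\rho,\varphi_i)=\frac{h^2}{4\pi}\delta_{ij}+O(2^nh^3).
$$
Let $z=\sum_ie^{-\lambda_i(1-t)}\varphi_i$, which solves the backward heat equation. Then
$$
\int_0^1a(\rho,z)=\sum_i\int_0^1\lambda_ie^{-\lambda_i(1-t)}(\rho,\varphi_i)\,dt\ge\frac{nh^2}{4\pi}\big(e^{-\pi^2}-e^{-4\pi^2}\big)-Cnh^{5/2}.
$$

Put $e=u-u_h$ and $\xi=z-i_hz$. By Galerkin orthogonality, $(e(1^-),z(1))=B(e,z)=B(e,\xi)$. In one dimension $i_h$ is the elliptic projector, so $a(e,\xi)=a(\rho,z)$. The other terms in the second line of (9) are bounded by a multiple of
$$
\operatorname{err}\cdot h^2\Big(\int_0^1\|\dot z\|_2+n\sup\|z\|_2\Big)\lesssim\operatorname{err}\cdot nh^24^n=\operatorname{err}\cdot nh .
$$
Since $\|z(1)\|=(n/2)^{1/2}$, we conclude that $nh^2\lesssim(n^{1/2}+nh)\operatorname{err}$. ∎

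## 5. Summary

Remeshing with $L^2$-projection costs, in the worst case, as much as replacing the mesh size $h$ by the effective mesh size (7). For degree at least two, the upper and lower bounds agree up to constants for every schedule. For linear elements they agree up to the square root of a logarithm, and some schedules attain this factor. Hierarchical meshes and universal meshes lose no power of $h$.

The estimates are expressed in terms of the maximal mesh size. The fully discrete results assume a symmetric, time-independent operator, while the results for time-dependent operators and moving domains concern the semidiscrete scheme.

## Appendix A. Smoothing with Boundary Conditions

We prove (21) directly, so that no elliptic regularity of order $r$ is needed.

**Lemma A.1.** *Let $j\in\{0\}\cup[1,r]$, $w\in X^j$ and $0<\delta\le1$. There is $y\in X^r$ with*
$$
\|w-y\|+\delta^r\|y\|_r\lesssim\delta^j\|w\|_j.
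$$

*Proof.* If $j=0$, or if $\delta$ is bounded below, take $y=0$. A smooth domain reduces to a cube by a partition of unity, boundary charts and cutoff functions. So let $\Omega=\bigcap_\alpha\{g_\alpha>0\}$ be a convex polytope, where the $g_\alpha$ are affine with unit gradients, and let $\delta$ be small.

We claim that each $x\in\overline\Omega$ admits a ball $B\supset B(x,6\delta)$, of radius $O(\delta)$, in which $\Omega$ coincides with a cone whose vertex is the centre of $B$. Up to translation, the cones belong to a finite family.

To see this, let $K>1$ and $\mathcal I_k=\{\alpha:g_\alpha(x)\le K^k\delta\}$. These sets increase with $k$, so $\mathcal I_k=\mathcal I_{k+1}$ for some $k$ not exceeding the number of facets. For small $\delta$, compactness shows that the hyperplanes $\{g_\alpha=0\}$, $\alpha\in\mathcal I_k$, have a common point $x'$. It can be chosen with $|x-x'|\le C_0K^k\delta$, where $C_0$ depends only on $\Omega$. Take $K=2C_0+12$ and $B=B(x',K^{k+1}\delta/2)$. This ball contains $B(x,6\delta)$, and all other $g_\alpha$ are positive on it. This proves the claim.

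Consider the closed subspace of $H^j(\Omega\cap B)$ whose elements vanish on $\partial\Omega\cap B$. The kernel of the seminorm $|\cdot|_j$ on this subspace consists of polynomials of degree less than $j$. (For fractional $j$ we use the Slobodeckij seminorm.) The compactness argument of the Bramble–Hilbert lemma, followed by scaling, gives such a polynomial $p$, vanishing on $\partial\Omega\cap B$, with
$$
\|w-p\|_{L^2(\Omega\cap B)}\lesssim\delta^j|w|_{H^j(\Omega\cap B)}.
$$

Now take a maximal $\delta$-separated set $\{x_i\}\subset\overline\Omega$, with associated balls $B_i$ and polynomials $p_i$. The balls have bounded overlap. Let $\{\psi_i\}$ be a smooth partition of unity on $\overline\Omega$, with $\psi_i$ supported in $B(x_i,2\delta)$ and $|\nabla^l\psi_i|\lesssim\delta^{-l}$. Then $y=\sum_i\psi_ip_i$ belongs to $X^r$, and $\|w-y\|\lesssim\delta^j|w|_j$.

On $O_k=\Omega\cap B(x_k,2\delta)$ we have $y-p_k=\sum_i\psi_i(p_i-p_k)$, and $O_k\subset B_i$ for every contributing $i$. Since $p_k$ has degree less than $r$, inverse estimates for polynomials give
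$$
|y|_{H^r(O_k)}\lesssim\delta^{-r}\sum_i\|p_i-p_k\|_{L^2(O_k)}\lesssim\delta^{j-r}\sum_i|w|_{H^j(\Omega\cap B_i)},
$$
where the sums run over the boundedly many $i$ with $|x_i-x_k|<4\delta$. Squaring and summing over $k$ bounds $|y|_r$. The inequality $\|y\|_r\lesssim|y|_r+\|y\|$ completes the proof. ∎

## Appendix B. Properties of Lagrange Spaces

Condition (6) follows from the standard simultaneous approximation estimate in $L^2$ and $H^1$ whenever $P$ is $H^1$-stable. Indeed, $w-Pw=(I-P)(w-\chi)$ for every finite element function $\chi$. Both ingredients hold on shape-regular, quasi-uniform meshes [17].

To verify (8), let $d\le3$, and let $i^\pm$ be the nodal interpolants on two such meshes $\mathcal T^\pm$ of the same domain. The elements may be curved, provided that the usual local interpolation and inverse estimates hold. If the meshes coincide outside a boundary layer of width $O(h)$, then $i^+\chi=\chi$ outside such a layer for every finite element function $\chi$ on $\mathcal T^-$.

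Each element of $\mathcal T^-$ contains boundedly many Lagrange nodes of $\mathcal T^+$. Therefore
$$
\|i^+(\chi-w)\|^2\lesssim h^d\sum_{K\in\mathcal T^-}\|\chi-w\|_{L^\infty(K)}^2\lesssim\|\chi-i^-w\|^2+h^{2r}\|w\|_r^2,
$$
by the inverse estimate for $\chi-i^-w$ and the local interpolation estimate for $w-i^-w$. The bound in (8) now follows from
$$
i^+\chi-\chi=i^+(\chi-w)+(i^+w-w)+(w-\chi).
$$
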